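\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\pn}[1]{{\bf P}^{#1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newtheorem*{main}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{A short classification of surfaces in $\pn6$\\ without trisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list of Di Rocco and Ranestad of smooth surfaces in $\pn6$ without trisecant lines is derived from one residual intersection computation. The proof leaves no exceptional case, so the list is complete, as they conjectured.
\end{abstract}

\section*{Introduction}

A trisecant of a projective variety is a line which meets it in a finite scheme of length at least three. Surfaces of small codimension with few trisecants are rare. Aure \cite{Au} determined those in $\pn4$ whose trisecants do not fill the space, and Bauer \cite{Ba} those in $\pn5$ with no trisecant through a general point of the surface.

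Di Rocco and Ranestad \cite{DR} constructed a list of surfaces in $\pn6$ without trisecants. Their main theorem says that the list is complete apart from one possible case: the $(-1)$-lines are disjoint, each meets a line of self-intersection at most $-2$, and the surface is not an inner projection from $\pn7$. They conjectured that this case gives nothing new. Their proof uses three multisecant formulas of Le Barz \cite{LB}, the refined genus bounds of Harris and Ciliberto, the classification of conic bundles in $\pn4$, and several numerical searches through the possible invariants. We know of no later proof.

The proof given here keeps track of a divisor class. Write $H$ and $K$ for the hyperplane and canonical classes, $n$ for the degree, and $Z$ for the sum of the $(-1)$-lines. Intersecting the surface with its secant variety, we show that if $K+H$ is nef, then
\[
Z=\alpha H+(12-n)K
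\]
for an explicit integer $\alpha$. If $Z=0$, then either $n=12$ or $K$ is proportional to $H$. If $Z\ne0$, intersecting with one line determines $\alpha$. The same computation proves the only multisecant formula we need. Refined genus bounds, conic bundles in $\pn4$ and projections from $\pn7$ are not used, and the remaining arithmetic is done by hand.

The paper is arranged in three steps.
\begin{itemize}
\item Section \ref{sec} proves the relation above.
\item Section \ref{none} treats the surfaces with $K+H$ nef and no $(-1)$-lines.
\item Section \ref{rest} treats scrolls and surfaces with $(-1)$-lines.
\end{itemize}
Together they give the theorem of \cite{DR} with its exception removed.

\begin{main}
A smooth surface $S\subset\pn6$ without trisecant lines is linearly normal in its span and appears in the following table.
\end{main}

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
surface & degree & linear system & section\\ \hline\hline
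$\pn2$ & $1,4$ & $l$, $2l$ & \ref{scroll}\\ \hline
rational scroll & $2,3,4,5$ & linearly normal & \ref{scroll}\\ \hline
elliptic scroll & $7$ & linearly normal & \ref{scroll}\\ \hline
Del Pezzo & $4,5,6$ & anticanonical & \ref{conic}\\ \hline
rational & $6,7,8$ & conic bundle & \ref{conic}\\ \hline
$Bl_7(\pn2)$ & $8$ & $6l-2\sum_1^7E_i$ & \ref{prop}\\ \hline
$Bl_8(\pn2)$ & $8$ & $4l-\sum_1^8E_i$ & \ref{disj}\\ \hline
$K3$ & $8$ & complete intersection $(1,2,2,2)$ & \ref{prop}\\ \hline
$Bl_9(\pn1\times\pn1)$ & $9$ & $3(1,1)-\sum_1^9E_i$ & \ref{disj}\\ \hline
$Bl_{11}(\pn2)$ & $10$ & $6l-2\sum_1^5E_i-\sum_6^{11}E_i$ & \ref{disj}\\ \hline
$K3$ & $10$ & nontrigonal of genus $6$ & \ref{prop}\\ \hline
$Bl_1(K3)$ & $11$ & $\overline H-E$, nontetragonal of genus $7$ & \ref{disj}\\ \hline
$Bl_{11}(\pn2)$ & $12$ & $9l-3\sum_1^5E_i-2\sum_6^{11}E_i$ & \ref{twelve}\\ \hline
$Bl_1(K3)$ & $12$ & $\overline H-2E$ & \ref{twelve}\\ \hline
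elliptic & $12$ & minimal with $p_g=2$ & \ref{twelve}\\ \hline
abelian & $14$ & $(1,7)$-polarization & \ref{prop}\\ \hline
general type & $16$ & complete intersection $(2,2,2,2)$ & \ref{sixteen}\\ \hline
\end{tabular}
\end{center}

Examples for the rows of the table are found in \cite{DR}. No result of that paper is assumed below, and the steps that follow its arguments are indicated.

\section*{Notation}

We work over ${\bf C}$. Throughout, $S\subset\pn6$ is a smooth irreducible surface, possibly degenerate, without trisecants. Thus a line containing a length three subscheme of $S$ lies on $S$. In particular, unless $S$ is a plane, it contains no plane cubic. We denote by $N$ the normal bundle of $S$ in $\pn6$, and by $C$ a general hyperplane section. The curve $C$ has no trisecants either. As in \cite{DR},
\[
n=H^2,\qquad e=H\cdot K,\qquad k=K^2,\qquad c=c_2(S),
\]
and $\chi=\chi(\cO_S)=(k+c)/12$. A $(-1)$-line is a line $L\subset S$ with $L^2=-1$. Numerical equivalence is written $\equiv$.

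On a blow-up $Bl_r$ in $r$ points, possibly infinitely near, the $E_i$ are the total exceptional divisors. Pullbacks keep their names: $l$ is the class of a line in $\pn2$, and $\overline H$ a class on a $K3$ surface. Nontrigonal and nontetragonal mean that $C$ has no $g^1_3$, respectively no $g^1_4$.

We use the standard theory of curves and surfaces \cite{ACGH,BHPV}, including the following two facts.
\begin{itemize}
\item[(A)] If $M$ is a nef divisor on a smooth surface and $M+jK$ is not nef for some $j>0$, then the surface is $\pn2$, or $M+jK$ is negative on a $(-1)$-curve or on the fibres of a $\pn1$-bundle structure. This is the cone theorem \cite[1.24, 1.28]{KM}.
\item[(B)] On a rational surface, a nef class $F$ with $F^2=0$ and $K\cdot F=-2$ is the fibre class of a ruling, that is, of a morphism to $\pn1$ with general fibre $\pn1$.
\end{itemize}

\section{Lines and secant lines}\label{sec}

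\subsection{The normal bundle along a line}

If $S$ is cut out by quadrics, the summands of $N$ along a line have degree at most $2$. The absence of trisecants is enough for this.

\begin{lemma}\label{normal}
Let $L\subset S$ be a line with $L^2=-a<0$. Then $a\le3$ and
\[
N|_L\cong\cO_L(2)^{a+1}\oplus\cO_L(1)^{3-a}.
\]
\end{lemma}

\begin{proof}
The bundle $N|_L$ has rank $4$ and degree $a+5$, and $N(-1)$ is globally generated. So it suffices to show that $H^0(N(-3)|_L)=0$.

We use a twisted form of the deformation to the normal bundle \cite[Ch.~5]{Fu}. Take the total space of $\cO_{\pn6}(3)$, with tautological section $t$. Blow up the copy of $S$ in the zero section, and remove the strict transform of the zero section. The result is a smooth sevenfold $W\to\pn6$. If $f_1,\dots,f_4$ are local equations of $S$, then $W$ is given by
\[
f_i=t\,y_i\qquad(i=1,\dots,4),
\]
with new coordinates $y_i$. The preimage of $S$ in $W$ is therefore the union of $W_1=\{y=0\}$ and $W_2=\{t=0\}$. These are the total spaces of $\cO_S(3)$ and $N(-3)$, and they meet in their common zero section $S$.

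Regard $L$ as a curve in this zero section. Its normal bundle in $W$ is an extension of $\cO_L(3)\oplus N(-3)|_L$ by $\cO_L(-a)$. It has rank $6$ and degree $-4$, so $h^0-h^1=2$. The completed local ring of the Hilbert scheme of $W$ at $[L]$ is a quotient of a power series ring in $h^0$ variables by at most $h^1$ equations \cite[I.2]{Ko}. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{Gr}, a quotient of a power series ring in $m$ variables by at most $m-2$ equations has connected punctured spectrum.

A curve in $W$ close to $L$ maps isomorphically onto a line $L'$ close to $L$. On it, $t$ vanishes identically or on a divisor of degree $3$, and the $f_i$ vanish there too. Hence $L'\subset S$, and $L'=L$ because $L^2<0$. So the curve lies in $W_1$ or in $W_2$. Near $[L]$, the Hilbert scheme is thus supported on the union of the vector spaces $H^0(\cO_L(3))$ and $H^0(N(-3)|_L)$, which meet only at the origin. The first is nonzero, so by connectedness the second is zero.
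\end{proof}

\subsection{The sum of the $(-1)$-lines}

In the rest of this section $K+H$ is assumed nef. For a line $L\subset S$ we have $(K+H)\cdot L=-1-L^2$. So all lines have negative self-intersection, and they are finite in number. Let $Z$ be the sum of the $(-1)$-lines, and $r=H\cdot Z$ their number. Define $\alpha$ by
\begin{equation}\label{alpha}
2\alpha=(n-4)(n-14)-5e-k+c.
\end{equation}

\begin{proposition}\label{key}
The number $\alpha$ is an integer, and
\begin{align}
Z&=\alpha H+(12-n)K\quad\text{in }{\rm Pic}(S),\label{Z}\\
8k&=(n-8)(n-10)(n-14)+(3n-32)e-(6n-40)\alpha.\label{num}
\end{align}
\end{proposition}

Equation (\ref{num}) is a rearrangement of Le Barz's formula, written $D_3=0$ in \cite{DR}. Relation (\ref{Z}) is what shortens the classification.

\begin{proof}
For $\xi$ in the Hilbert scheme $S^{[2]}$, let $\ell_\xi$ be the line it spans. Consider the smooth fivefold
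\[
B=\{(\xi,x):\xi\in S^{[2]},\ x\in\ell_\xi\},\qquad \varphi:B\to\pn6,\quad(\xi,x)\mapsto x.
\]
The class $\varphi_*[B]$ is $\delta$ times a hyperplane, where $\delta$ is the number of double points of a general projection of $S$ to $\pn4$. The double point formula \cite[9.3]{Fu} reads $2\delta=n^2-10n-5e-k+c$. Hence $\alpha=\delta-4n+28$ is an integer.

\medskip\noindent{\em The preimage of $S$.}
The scheme $\varphi^{-1}(S)$ contains the smooth divisor $Y=\{x\in\xi\}$. Let $R$ be the residual scheme: if $q$ is a local equation of $Y$, then $\varphi^*f_i=qg_i$, and $R$ is defined by the $g_i$. These equations say that the degree three divisor $\xi+x$ on $\ell_\xi$ is contained in $S$. So, as a set, $R$ is the disjoint union of the threefolds
\[
R_L=L^{[2]}\times L\cong\pn2\times\pn1,\qquad L\subset S\text{ a line}.
\]

This also holds as schemes. Indeed, a tangent vector to $R$ at $(\xi,x)\in R_L$ moves the line by some $v\in H^0(N_{L/\pn6})$. On the moved line $f_i$ restricts to $\varepsilon\,df_i(v)$, where $\varepsilon^2=0$, and this must be divisible by the equation of the moved divisor. So the image of $v$ in $H^0(N|_L)$ vanishes on $\xi+x$, and is zero by Lemma \ref{normal}. Then $v\in H^0(N_{L/S})=0$, and the vector is tangent to $R_L$.

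The residual intersection theorem \cite[Theorem 9.2]{Fu} gives
\begin{equation}\label{res}
\varphi^![S]=\{c(\varphi^*N)\cap s(Y,B)\}_1+\sum_L\rho_L,
\qquad
\rho_L=\left\{\frac{c(\varphi^*N(-Y))}{c(N_{R_L/B})}\cap[R_L]\right\}_1,
\end{equation}
where $s$ is the Segre class and $\{\ \}_1$ is the part of dimension one. The left side pushes forward to $\delta H$ on $S$. We compute the right side.

\medskip\noindent{\em The contribution of a line.}
Let $L^2=-a$, and let $h,h'$ be the hyperplane classes of the two factors of $R_L$. The divisor $Y\cap R_L$ is the universal divisor of degree two on $L$, of class $h+2h'$. By Lemma \ref{normal},
\[
c(\varphi^*N(-Y))|_{R_L}=(1-h)^{a+1}(1-h-h')^{3-a}.
\]
The bundle $N_{R_L/B}$ is pulled back from the normal bundle of $L^{[2]}$ in $S^{[2]}$, whose fibre at $\xi$ is $H^0(N_{L/S}|_\xi)$. The latter bundle is the direct image on $\pn2$ of the cokernel of $\cO(-1,-a-2)\to\cO(0,-a)$. It is therefore the kernel of a surjection $\cO(-1)^{a+1}\to\cO^{a-1}$, and has Chern class $(1-h)^{a+1}$. Consequently
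\[
\rho_L=(h+h')^2\quad\text{if }a=1,\qquad \rho_L=0\quad\text{if }a=2,3.
\]
Thus $\sum\varphi_*\rho_L=Z$ and $\sum Y\cdot\rho_L=4r$.

\medskip\noindent{\em The contribution of $Y$.}
The variety $Y$ is the blow-up of $S\times S$ along the diagonal, and $p=\varphi|_Y$ is the first projection. Let $\Delta$ be the exceptional divisor, $H_1,H_2$ the two pullbacks of $H$, and $\tau=H_2-2\Delta$. The relative canonical class of $Y\to S^{[2]}$ is $\Delta$. That of the $\pn1$-bundle $B\to S^{[2]}$ restricts on $Y$ to $-2H_1+(H_1+H_2-\Delta)$. By adjunction $Y|_Y=H_1-\tau$.

The Segre class of the diagonal is $c(T_S)^{-1}$. So $p_*\Delta^2=-1$, $p_*\Delta^3=K$ and $\Delta^4=c-k$, which gives
\[
p_*\tau^2=n-4,\qquad p_*\tau^3=-12H-8K,\qquad \tau^4=-24n-32e-16(k-c).
\]
Also $c(N)=(1+H)^7c(T_S)^{-1}$. The first term on the right of (\ref{res}) therefore pushes forward to
\[
p_*(\tau-H_1)^3+(K+7H)\,p_*(\tau-H_1)^2=(n-12)K+(4n-28)H.
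\]
Hence $\delta H=(n-12)K+(4n-28)H+Z$, which is (\ref{Z}).

\medskip\noindent{\em The numerical relation.}
On $Y$ the $g_i$ define a section of $\varphi^*N(-Y)=p^*(N(-1))\otimes\cO(\tau)$. Its zero scheme is the transversal intersection $Y\cap R$. By the excess intersection formula \cite[6.1, 14.1]{Fu}, the top Chern class of this bundle has degree $\sum Y\cdot\rho_L=4r$. The Chern classes of $N(-1)$ are $K+3H$ and $6n+4e+k-c$, so
\begin{align*}
4r&=\tau^4+(K+3H)\,p_*\tau^3+(6n+4e+k-c)(n-4)\\
&=6n(n-14)+(4n-84)e-8k+(n-20)(k-c).
\end{align*}
This is Le Barz's count of tangential trisecants. Eliminating $k-c$ by (\ref{alpha}), and substituting $r=\alpha n+(12-n)e$ from (\ref{Z}), gives (\ref{num}).
\end{proof}

We shall also need one remark on inner projections, the maps studied in \cite{Ba}.

\begin{lemma}\label{severi}
If $K+H$ is nef and $S$ lies in a hyperplane, then $S$ is linearly normal in its span.
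\end{lemma}

\begin{proof}
Choose $x\in S$ on no line of $S$. Projection from $x$ is a morphism $Bl_x(S)\to\pn4$ whose fibres have length at most one, hence an embedding. By Severi's theorem \cite{Sev}, every smooth surface in $\pn4$ other than a projected Veronese surface is linearly normal. Since $Bl_x(S)\not\cong\pn2$, every section of $H$ vanishing at $x$ comes from a linear form. So all sections do.
\end{proof}

\section{List of surfaces with no $(-1)$-lines}\label{none}

In this section $K+H$ is nef and $Z=0$. Then $C$ has positive genus and is not a plane cubic, so $n\ge4$.

\subsection{The case $n=12$}\label{twelve}

Here (\ref{Z}) gives $\alpha=0$. Then (\ref{alpha}) and (\ref{num}) give
\[
k=\chi-3,\qquad e=2\chi-2.
\]
In particular $S$ is not $\pn2$, nor a $\pn1$-bundle, for which $k=8\chi$. Every $(-1)$-curve has degree at least $2$, so $M=H+2K$ is nef by (A). From $M^2=12\chi-8$ we get $\chi\ge1$.

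\medskip\noindent\underline{$\chi=1$.}
As in \cite{DR}, we use $M$ to blow down to a Del Pezzo surface. We have $M^2=4$ and $M\cdot K=-4$. By the index theorem, the curves orthogonal to $M$ are disjoint $(-1)$-curves. Contracting them gives a surface $S'$ on which $M$ is ample. By Riemann--Roch $K_{S'}+M$ is effective, and it is orthogonal to $M$, hence zero. So $S'$ is a Del Pezzo surface of degree $4$. Since $k=-2$, six curves were contracted, and
\[
H=M-2K=9l-3\sum_1^5E_i-2\sum_6^{11}E_i.
\]

\noindent\underline{$\chi\ge2$.}
Now $p_g>0$. Write $K=K_0+E_1+\dots+E_s$, where $K_0$ is the nef canonical class of the minimal model. Each $E_i$ contains a $(-1)$-curve, so $H\cdot E_i\ge2$. Thus
\[
K_0^2=\chi-3+s,\qquad H\cdot K_0\le 2\chi-2-2s=4-2\bigl(K_0^2-(2\chi-6)\bigr).
\]
Suppose $K_0^2>0$. Noether's inequality $K_0^2\ge2\chi-6$ gives $H\cdot K_0\le4$, and by parity $H\cdot K_0\le2$ if $K_0^2=1$. This contradicts the index inequality $(H\cdot K_0)^2\ge12K_0^2$. So $K_0^2=0$ and $s=3-\chi$.

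If $\chi=2$, then $s=1$, $K_0\equiv0$ and $H\cdot E_1=2$. So $S$ is a $K3$ surface blown up once, with $H=\overline H-2E_1$.

If $\chi=3$, then $S$ is minimal with $k=0$ and $e=4$. It is therefore elliptic, over a curve of some genus $b$. A fibre has degree at least $3$, so the canonical bundle formula gives $4\ge3(2b+1)$. Hence $b=0$ and $p_g=\chi+b-1=2$, as in \cite{DR}.

\subsection{When $n\ne12$}\label{prop}

By (\ref{Z}), $K\equiv\lambda H$ with $\lambda=\alpha/(n-12)$. Both $n\lambda=e$ and $12\lambda=e-\alpha$ are integers, and (\ref{num}) becomes
\begin{equation}\label{quad}
8n\lambda^2+(3n^2-80n+480)\lambda=(n-8)(n-10)(n-14).
\end{equation}

\begin{lemma}\label{arith}
The pair $(n,\lambda)$ is $(8,-\frac12)$, $(8,0)$, $(10,0)$, $(14,0)$ or $(16,1)$.
\end{lemma}

\begin{proof}
Since $K+H$ is nef, $\lambda\ge-1$. If $\lambda<0$, then $S$ is a Del Pezzo surface and $c-k=12-2k\ge-6$. For $n\ge15$ we would have $\alpha,e<0$, and (\ref{alpha}) would give $c-k<-11$. So $\lambda\ge0$ when $n\ge15$.

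First let $n\le16$. The discriminant of (\ref{quad}) is negative for $n=6,7,11,13$. For $n=5,9,15$ it takes the nonsquare values $2425$, $1449$, $18825$. In the other degrees the roots are
\[
\begin{array}{c|ccccc}
n&4&8&10&14&16\\ \hline
\lambda&-\frac32,\,-5&0,\,-\frac12&0,\,\frac14&0,\,\frac{13}{28}&1,\,-\frac34
\end{array}
\]
The inequalities above and the integrality of $n\lambda$ leave the five stated pairs.

Now suppose $n\ge17$. We use Runge's method \cite{Ru}, which is to find a bounded function that is integral at the solutions. Put $u=24\lambda+56-5n\in{\bf Z}$ and $z=u/n$. Multiplying (\ref{quad}) by $18/n$ gives
\[
360(z+5)=18(n^2-32n+332)-(12\lambda)^2-54n\lambda+1440\lambda,
\]
so $360z$ is an integer. In terms of $z$, equation (\ref{quad}) is
\[
G(n,z):=(2-19z-z^2)n^2-(40-352z)n+128-1440z=0.
\]
The two roots $\lambda$ of (\ref{quad}) have opposite signs. So do the two roots $z$, since $G(n,0)=2(n-4)(n-16)>0$. Ours is the larger root, so $z>0$.

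For $n\ge17$ and $z\ge0$ the function $G$ decreases in $z$. At $z=2/19$ its three coefficients as a polynomial in $n$ are negative. So $z<2/19$, that is, $360z\le37$. If $360z=37$, then $360$ divides $n$, and $G>n^2/30-4n-20>0$. Hence $z\le1/10$, and
\[
0\ge G(n,\tfrac1{10})=0.09\,n^2-4.8\,n-16.
\]
Thus $10u\le n\le56$, and $1\le u\le5$. For fixed $u$, the function
\[
G(n,u/n)=2n^2-(40+19u)n+128+352u-u^2-1440u/n
\]
increases for $n\ge\max(17,10u)$. For $u=1,2,3,4,5$ it is negative at $n=18,24,32,41,50$ respectively, and positive at the next integer. So there is no solution.
\end{proof}

We identify the first four cases here, and the last in \ref{sixteen}.

\medskip\noindent\underline{$(8,-\frac12)$.}
The surface is a Del Pezzo surface with $k=2$, so it is $Bl_7(\pn2)$, and $H=-2K$.

\medskip\noindent\underline{$(8,0)$ and $(10,0)$.}
By (\ref{alpha}), $c=24$, so $S$ is a $K3$ surface. The canonical curve $C$, of genus $5$ or $6$, is not trigonal, because the divisors of a $g^1_3$ would span lines. For $n=8$ we have $h^0(H)=6$, so $S$ is linearly normal in $\pn5$ by Lemma \ref{severi}. By Petri's theorem $C$ is a complete intersection of three quadrics. By linear normality these lift to quadrics through $S$, which then cut out $S$.

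\medskip\noindent\underline{$(14,0)$.}
By (\ref{alpha}), $c=0$, so $S$ is abelian or bielliptic. In the abelian case $\chi(H)=7$, and the polarization has type $(1,7)$.

The bielliptic case is excluded as in \cite{DR}, following Serrano \cite{Ser}. The lattice ${\rm Num}(S)$ is even and unimodular of rank two. So $H\equiv F_1+7F_2$ for nef classes with $F_i^2=0$ and $F_1\cdot F_2=1$. By the list of Bagnera and de Franchis \cite[V.5]{BHPV}, $S$ is a quotient of a product of elliptic curves by a group which acts on the first factor by translations, and in which some point $o$ of the second factor has a stabilizer of index at most $3$. The images of the two factors through $(0,o)$ are elliptic curves of square zero, whose intersection number is that index. Their classes are thus $m_1F_1$ and $m_2F_2$ with $m_1m_2\le3$. The one of class $m_2F_2$ has degree $m_2\le3$, so it is a plane cubic. This is impossible.

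\subsection{The case $n=16$}\label{sixteen}

Here $K\equiv H$, the curve $C$ has genus $17$, and (\ref{alpha}) gives $\chi=8$. As $h^2(H)\le1$, Riemann--Roch gives $h^0(H)\ge7$, so $S$ spans $\pn6$ by Lemma \ref{severi}. By Kodaira vanishing $h^0(2H)=24$. Hence $S$ lies on four independent quadrics.

The degrees of the irreducible components of their intersection add up to at most $16$ \cite[Example 12.3.1]{Fu}. So if $S$ is a component, it is the complete intersection of the four quadrics. We assume that $S$ lies in a component $X$ of larger dimension, and derive a contradiction.

Let $X$ have degree $d$ and codimension $j\le3$. A general $\pn j$ meets it in $d\ge j+1$ points in linearly general position. These lie on four independent quadrics, and impose at least $\min(d,2j+1)$ conditions on quadrics \cite[III.2]{ACGH}. Hence $j=3$ and $4\le d\le6$.

So $C$ lies on an irreducible nondegenerate surface of degree $d$ in $\pn5$. A general hyperplane section of that surface has arithmetic genus at most $d-4\le2$, by Castelnuovo's bound. It cannot have $16$ singular points, so the surface is not singular along $C$. Thus $C$ lifts isomorphically to the minimal desingularization $T$. On $T$ the hyperplane class $H$ is nef and is positive on $(-1)$-curves. Its genus $\gamma$ is at most $d-4$, and $H\cdot C=16$. By (A) there are three cases.

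\medskip\noindent\underline{$T=\pn2$.}
Then $H=2l$, and $C$ is a plane octic, of genus $21\ne17$.

\medskip\noindent\underline{$T$ is a $\pn1$-bundle with $H\cdot F=1$ for a fibre $F$.}
Then $C\cdot F\le2$. As $C$ is neither a fibre nor a section, $C\equiv2H+(16-2d)F$. Since $K_T\equiv-2H+(2\gamma-2+d)F$, the genus of $C$ is $2\gamma+15-d\le13$, a contradiction.

\medskip\noindent\underline{$K_T+H$ is nef.}
Then $\gamma=1$ or $2$. The index theorem gives $(K_T+H)^2\le(2\gamma-2)^2/d<1$, so $(K_T+H)^2=0$ and $K_T^2=d-4(\gamma-1)\in\{2,5,6\}$. Since also $K_T\cdot H<0$, the surface $T$ is rational. It has a ruling $F$ with
\[
K_T+H\equiv(\gamma-1)F.
\]
Indeed, for $\gamma=1$ we have $K_T+H\equiv0$ and take any ruling, while for $\gamma=2$ we apply (B).

The general fibre maps onto a conic. Since $K_T^2<8$, some fibre contains a $(-1)$-curve, which has degree $1$. So the conics degenerate to a plane conic $\ell_1\ell_2=0$, possibly a double line. This limit contains a subscheme of $C$ of length $m=C\cdot F$. Orders of vanishing add on a curvilinear scheme, and each of the two lines meets $C$ in length at most $2$. Hence $m\le4$.

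Adjunction now gives
\[
C^2=48-(\gamma-1)m\ge68-4d.
\]
On the other hand, $2C-mH$ is orthogonal to $F$, so it has nonpositive square. Since $m\le4$ and $d\le6$, this gives
\[
C^2\le16m-dm^2/4\le64-4d,
\]
a contradiction.

\medskip
This section has established the following.

\begin{proposition}\label{first}
If $K+H$ is nef and $S$ has no $(-1)$-line, then $(S,H)$ is one of the entries marked \ref{twelve}, \ref{prop} or \ref{sixteen} in the table.
\end{proposition}

\section{List of the remaining surfaces}\label{rest}

\subsection{Scrolls}\label{scroll}

Suppose that $K+H$ is not nef. By (A), either $S=\pn2$ with $H=l$ or $2l$, or $S={\bf P}(\cE)$ is a scroll over a curve $\Gamma$. The Veronese surface projected to $\pn4$ does not occur. Indeed, its general hyperplane section is a rational quartic of type $(1,3)$ on a quadric, and has trisecants. So let $S$ be a scroll.

Assume first that $S$ contains a line $L$ which is not a fibre. Then $L$ is a section, $S$ is rational, and $n=a+2$, where $a=-L^2\ge0$. If $a=0$, then $S$ is a quadric. Otherwise Lemma \ref{normal} gives $n\le5$. The linear forms vanishing on $S$ inject into $H^0(N^*(1)|_L)$, which has dimension $3-a$. As $h^0(H)=a+4$, the scroll is linearly normal.

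Assume next that every line on $S$ is a fibre. Following \cite{DR}, we project from a fibre. Let $V=H^0(\cO_{\pn6}(1))$. We claim that $V\to H^0(\cE|_D)$ is onto for every effective divisor $D$ of degree $3$ on $\Gamma$. By duality on $D$, a nonzero functional on $H^0(\cE|_D)$ factors through a surjection $\cE\to\cO_{D'}$ with $D'\le D$. This surjection defines a subscheme of $S$ mapping isomorphically onto $D'$. If the functional killed $V$, the subscheme would impose dependent conditions on linear forms. It would then have length $3$ and lie on a line other than a fibre, which is impossible.

Fix $x\in\Gamma$. By the claim, the five-dimensional kernel of $V\to\cE|_x$ maps onto $H^0(\cE(-x)|_D)$ for every $D$ of degree $2$. So it embeds $S$ in $\pn4$ as a scroll of degree $n-2$. By Lanteri's theorem \cite{La}, the smooth scrolls in $\pn4$ are the quadric, the rational cubic and the elliptic quintic, all linearly normal. Hence $V\to H^0(\cE)$ is onto, and $S$ is rational of degree $4$ or $5$, or elliptic of degree $7$.

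\medskip
From now on $A=K+H$ is nef and $Z\ne0$. Note that $A\cdot L=0$ for every $(-1)$-line $L$.

\subsection{Surfaces with disjoint $(-1)$-lines}\label{disj}

Suppose that the $(-1)$-lines are disjoint. Intersecting (\ref{Z}) with one of them gives $\alpha=11-n$. With $m=12-n$, relation (\ref{Z}) becomes
\[
H+Z=mA.
\]
So $m\ge1$. Contract $Z$ to obtain a surface $S'$. The class $H+Z$ descends to an ample class by Nakai's criterion. So $A$ is ample on $S'$, and
\[
K_{S'}=K-Z=(1-m)A.
\]
Moreover
\[
r=m^2A^2-n,\qquad e=mA^2-n,\qquad k=(m-1)^2A^2-r.
\]
For $m\ge2$, the surface $S'$ is a Del Pezzo surface whose canonical class is divisible by $m-1$. So $m\le4$.

\begin{itemize}
\item If $m=4$, then $(S',A)=(\pn2,l)$, with $n=8$ and $r=8$.
\item If $m=3$, then $(S',A)=(\pn1\times\pn1,(1,1))$, with $n=9$ and $r=9$.
\item If $m=2$, then $n=10$, and (\ref{num}) reads $80-24A^2=-4A^2$. So $S'$ is a Del Pezzo surface of degree $4$, and $r=6$.
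\item If $m=1$, then $n=11$, $K_{S'}=0$ and $e=r=-k$. Equation (\ref{num}) gives $r=1$, and (\ref{alpha}) gives $\chi=2$. So $S'$ is a $K3$ surface with $A^2=12$.
\end{itemize}

In each case $H=mA-Z$ is the class in the table. In the last case $C$ has genus $7$ and $\cO_C(1)=K_C-x$, where $x=C\cap Z$. If $x+D$ were a divisor of a $g^1_4$, then $h^0(K_C-x-D)\ge4$, while $h^0(K_C-x)=6$. The degree three divisor $D$ would lie on a line. So $C$ is not tetragonal.

\subsection{Conic bundles}\label{conic}

Suppose that two $(-1)$-lines $L_1,L_2$ meet. Then $F=L_1+L_2$ is nef, with $F^2=A\cdot F=0$. By the index theorem $A\equiv\mu F$, and intersecting with $H$ shows that $\mu=g(C)-1$ is a nonnegative integer. Hence
\[
e=2\mu-n,\qquad k=n-4\mu.
\]

If $\mu=0$, then $S$ is a Del Pezzo surface with $H=-K$ and $c=12-n$. Equations (\ref{alpha}) and (\ref{num}) reduce to $(n-4)(n-5)(n-6)=0$.

If $\mu>0$, every other $(-1)$-line is orthogonal to $F$, hence disjoint from $L_1$. So $Z\cdot L_1=0$. Then (\ref{Z}) gives $\alpha=12-n$ and $Z=(12-n)A$, whence $n\le11$. Also $n\ge4$, since $g(C)\ge2$. Equation (\ref{num}) becomes
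\[
(32-6n)\mu=n^3-29n^2+244n-640.
\]
For $n=4,\dots,11$ this gives $\mu=-8,\,-10,\,1,\,1,\,2,\,\frac{32}{11},\,\frac{25}{7},\,\frac{67}{17}$. Therefore $(n,\mu)$ is $(6,1)$, $(7,1)$ or $(8,2)$. In each case $e<0$, and (\ref{alpha}) gives $\chi=1$. So $S$ is rational, and by (B) it is a conic bundle with fibre $F$.

\medskip
This section has established the following.

\begin{proposition}\label{second}
If $K+H$ is not nef, or if $S$ contains a $(-1)$-line, then $(S,H)$ is one of the entries marked \ref{scroll}, \ref{disj} or \ref{conic} in the table.
\end{proposition}

\section*{Conclusion}

Propositions \ref{first} and \ref{second} show that $(S,H)$ is always in the table. It remains to check linear normality when $K+H$ is nef. By Lemma \ref{severi} it suffices to show that $h^0(H)\le7$.

This is clear for the abelian surfaces and for the complete intersections of degree $16$. In all other cases $n\le12$ and $\chi(\cO_C(1))=(n-e)/2\le6$. Suppose $h^0(H)\ge8$. Then $h^0(\cO_C(1))\ge7$, so $\cO_C(1)$ is special. Clifford's theorem forces $n=12$ and $\cO_C(1)=K_C$, so $e=0$ and $S$ is the rational surface of \ref{twelve}. Since $H^1(\cO_S)=0$, Max Noether's theorem shows that $H^0(jH)\to H^0(jK_C)$ is onto for all $j\ge1$. Then $H^1((j-1)H)$ injects into $H^1(jH)$, and Serre vanishing gives $H^1(H)=0$. Thus $h^0(H)\le\chi(H)=7$, a contradiction.

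This proves the Main theorem. No condition was placed on the lines of $S$, so it also proves that the list of \cite{DR} is complete.

\end{document}
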